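\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}

\title{Convergence of the Volume Algorithm with Its Original\\ Ascent Test for Lagrangian Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the Volume Algorithm of Barahona and Anbil, a widely used method for Lagrangian relaxation that returns a dual bound together with an averaged primal solution. The method moves its stability center after any improvement of the dual value, however small, and earlier convergence proofs concern modified versions of it. We show that this test needs no modification. The ratio of the step size to the averaging weight acts as a penalty parameter, and the associated augmented Lagrangian gap obeys one recursion whether or not the center moves. For nonincreasing weights, suitable step sizes make the method converge on every linear program if and only if the weights vanish and are not summable. With weights of order $1/t$ and steps of order $t^{-1/2}$, the dual gap, the primal gap and the constraint violation are all $O(t^{-1/2})$ at the last iterate, which is the best dimension-free order. Any heuristic may choose the two parameters within prescribed intervals. On linear programs, a constant weight below a threshold gives linear convergence of the dual bound. This threshold is tight up to an absolute constant: above it, there are instances on which no step-size rule ever improves the initial bound.
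\end{abstract}

\section{Introduction}
We study \emph{convex programs with complicating linear constraints},
\begin{equation}\label{eq:P}
z^*:=\min\{c(x): Ax=b,\ x\in X\},
\end{equation}
where $A\in\R^{m\times n}$ and $X\subset\R^n$ is a compact convex set over which the Lagrangian is easy to minimize. The Lagrangian and the dual function are
\[
L(x,\pi):=c(x)+\pi^\top(b-Ax),\qquad \theta(\pi):=\min_{x\in X}L(x,\pi).
\]
We call \eqref{eq:P} a \emph{linear program} if $X$ is a polytope and $c$ is linear. In integer programming, $X$ is the convex hull of a combinatorial set and $z^*$ is the Lagrangian bound. Subgradient methods maximize $\theta$ cheaply, but the minimizers they generate need not approach feasibility. The \emph{Volume Algorithm} \cite{BA00} keeps an exponential average of these minimizers. The average is the primal estimate, and its residual is the dual search direction. The method has been applied to set partitioning \cite{BA02}, facility location \cite{BC05}, and Steiner tree and max-cut problems \cite{BL06}, and it is distributed in the COIN-OR library. It was introduced without a convergence proof. To our knowledge, it has remained open whether some rule for its parameters guarantees primal and dual convergence.

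Three features of the method obstruct the usual arguments. First, the search direction is not a supergradient at the stability center from which the step is taken. It mixes information from all earlier trial points, including rejected ones. Second, the center moves after any improvement. A move can degrade the averaged linearization while gaining almost nothing, so its cost cannot be charged to its gain as in a bundle method. Third, steps are often rejected and parameters are chosen adaptively. The primal weights therefore do not match the dual steps, and the telescoping identity behind ergodic primal recovery is lost.

\subsection{Related works}
\paragraph{The Volume Algorithm and its variants.}
The closest work is that of Bahiense, Maculan and Sagastiz\'abal \cite{BMS02}. They relate the method to bundle methods and obtain convergence results for a revised version, in which the center moves only after a sufficient improvement. We use the same aggregate linearization error as they do. Sherali and Lim \cite{SL04} exhibit primal nonconvergence of the original method, and prove dual convergence when its direction is embedded in a variable target value scheme; see also \cite{LS06}. D'Antonio and Frangioni \cite{DF09} prove convergence of dual values for a broad family of deflected subgradient methods under rules that couple the step to the deflection. A computational comparison appears in \cite{FGG17}. We know of no earlier convergence rate for the Volume Algorithm itself.

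\paragraph{Primal recovery in dual subgradient methods.}
For subgradient methods that accept every step, suitable averages of the minimizers converge \cite{SC96,LPS99}, and rates are known \cite{NO09,PWY26}. Nesterov and Shikhman \cite{NS15,NS18} obtain the order $t^{-1/2}$ for the whole sequence by double averaging. Thus this order is not new for problem \eqref{eq:P}. What is new here is that the Volume Algorithm attains it, with rejected steps and adaptive parameters.

\paragraph{Conditional gradient methods with vanishing regularization.}
The primal update of the Volume Algorithm has the form of a conditional gradient step. Such steps can track a blend of two objectives whose relative weight changes slowly. This technique is used for quadratic penalties in \cite{YFLC18} and for simple bilevel problems in \cite{GHL24,GSH25}. We use the same type of recursion, in which the contraction of each step absorbs the change of weight. In those methods the oracle is called at the gradient of the blend, or at an estimate of it. Here it is called at a different point, and the blend itself changes when the center moves.

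\paragraph{Other tools.}
Geometric step sizes for sharp functions are classical \cite{Gof77}. Our negative result uses the sparsity of conditional gradient iterates, as do the lower bounds in \cite{Jag13}.

\subsection{Contributions}
Let $s_t$ be the step size, $\alpha_t$ the averaging weight and $v_t$ the residual of the primal average. Our analysis adds the penalty $\tau_t\|v_t\|^2$, with $\tau_t$ of order $s_t/\alpha_t$, to the linearization error at the center. A move of the center raises that error by at most $s_t\|v_t\|^2$, and the decay of the penalty pays for this increase. No lower bound on the improvement is needed. This gives the following results.

\begin{itemize}[label=$\diamond$,leftmargin=*]
\item \textbf{Convergence}: The dual bound converges to $z^*$ and the primal average becomes feasible under mild conditions on the parameters, even if no optimal multiplier exists (Theorem~\ref{thm:conv}). For nonincreasing weights on linear programs, the conditions $\alpha_t\to0$ and $\sum_t\alpha_t=\infty$ are necessary and sufficient (Corollary~\ref{cor:iff}).

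\item \textbf{Rates}: The last iterate has dual gap, primal gap and violation $O(t^{-1/2})$, with no logarithmic factor and no horizon fixed in advance (Theorem~\ref{thm:rate}). The same holds for the projected method for inequality constraints (Theorem~\ref{thm:ineq}). On linear programs, a small constant weight gives a linear rate for the dual bound (Theorem~\ref{thm:lin}).

\item \textbf{Negative results}: If the weights are bounded away from zero or summable, there is a linear program on which the center never moves, whatever the step sizes (Theorem~\ref{thm:neg}).
\end{itemize}

Appendix~\ref{app:prep} collects the lemmas shared by the proofs. Appendices~\ref{app:eq}, \ref{app:ineq} and \ref{app:neg} prove the results of Sections~\ref{sec:eq}, \ref{sec:ineq} and \ref{sec:neg}. Appendix~\ref{app:add} verifies the assumptions for linear programs, discusses optimality, and lists the cases we do not cover.

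\section{Algorithm and convergence results for equality constraints}\label{sec:eq}
Algorithm~\ref{alg:VA} is the method of \cite{BA00}, with the choice of $s_t$ and $\alpha_t$ left free. In practice $\alpha_t$ often comes from a line search on the norm of the next residual, and $s_t$ from the Polyak-type formula
\begin{equation}\label{eq:polyak}
s_t=f_t\,\frac{U-\bar z_t}{\|v_t\|^2},
\end{equation}
where $U$ is an upper bound on $z^*$ and $f_t\in(0,2)$ is tuned during the run. In our results the parameters may depend on all information available when they are chosen, and ties in the oracle may be broken arbitrarily. Unlabelled norms are Euclidean.

\begin{algorithm}[ht]
\caption{Volume Algorithm.}\label{alg:VA}
\KwData{Initial multiplier $\bar\pi_0$.}
\KwResult{Primal averages $\bar x_t$, centers $\bar\pi_t$ and bounds $\bar z_t:=\theta(\bar\pi_t)$.}
Compute $\bar x_0\in\argmin_{x\in X}L(x,\bar\pi_0)$\;
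\For{$t=0,1,2,\dots$}{
Set $v_t:=b-A\bar x_t$, choose $s_t>0$, and set $\pi_t:=\bar\pi_t+s_tv_t$\;
Compute $x_t\in\argmin_{x\in X}L(x,\pi_t)$\;
Choose $\alpha_t\in(0,1]$ and set $\bar x_{t+1}:=(1-\alpha_t)\bar x_t+\alpha_tx_t$\;
\eIf{$\theta(\pi_t)>\bar z_t$}{$\bar\pi_{t+1}:=\pi_t$ \quad (ascent step)\;}{$\bar\pi_{t+1}:=\bar\pi_t$ \quad (null step)\;}
}
\end{algorithm}

The first assumption is in force throughout the paper.

\begin{assumption}\label{ass:basic}
The set $X$ is compact and convex, $c$ is convex and continuous on $X$, and the problem is feasible. The number $G>0$ satisfies $\|b-Ax\|\le G$ for all $x\in X$.
\end{assumption}

The second is used where stated. It refers to the cone $P$ of admissible multipliers, which is $\R^m$ in this section.

\begin{assumption}\label{ass:R}
There is $R>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Some $\pi^*\in P$ with $\|\pi^*\|\le R$ satisfies $\theta(\pi^*)=z^*$.
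\item Every $\pi\in P$ with $\theta(\pi)\ge\bar z_0$ can be written as $\pi=p+d$, where $\|p\|\le R$, $d\in P$, and $d^\top(b-Ax)\ge0$ for all $x\in X$.
\end{enumerate}
\end{assumption}

Assumption~\ref{ass:R} holds for every linear program, and whenever the set $\{\pi\in P:\theta(\pi)\ge\bar z_0\}$ is bounded (Lemma~\ref{lem:LP}). We begin with asymptotic convergence.

\begin{condition}\label{cond:ratio}
There are $\kappa\ge1$ and positive numbers $\tau_t$ such that $\alpha_t\le1/2$ and $\tau_t/\kappa\le s_t/\alpha_t\le\tau_t$ for all $t$.
\end{condition}

\begin{theorem}\label{thm:conv}
Suppose that Condition~\ref{cond:ratio} holds, that $\sum_t\alpha_t=\infty$ and $s_t\to0$, and that $\tau_t\le\tau_{t+1}\le(1+\alpha_t/2)\tau_t$ for all large $t$. Then
\[
\bar z_t\to z^*,\qquad \|b-A\bar x_t\|\to0,\qquad \liminf_{t\to\infty}c(\bar x_t)=z^*.
\]
If, in addition, Assumption~\ref{ass:R} holds or $\sum_{i<t}s_i=O(\tau_t)$, then $c(\bar x_t)\to z^*$ and every cluster point of $\{\bar x_t\}$ solves \eqref{eq:P}.
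\end{theorem}

The simplest admissible choice is $s_t=\alpha_t$ with $\tau_t=1$, for any weights in $(0,1/2]$ that vanish and are not summable. Rates follow when the step is of the order of the square root of the weight.

\begin{condition}\label{cond:window}
There are $K\ge1$, $\rho>0$ and a sequence with $\gamma_0=1/(2K)$ and $0\le1/\gamma_{t+1}-1/\gamma_t\le1/(16K^2)$ such that, for all $t$,
\[
\gamma_t\le\alpha_t\le K\gamma_t,\qquad \rho\sqrt{\gamma_t}/K\le s_t\le\rho\sqrt{\gamma_t}.
\]
\end{condition}

\begin{theorem}\label{thm:rate}
Under Assumption~\ref{ass:R} and Condition~\ref{cond:window}, for every $t\ge0$,
\[
z^*-\bar z_t=O(\sqrt{\gamma_t}),\qquad |c(\bar x_t)-z^*|=O(\sqrt{\gamma_t}),\qquad \|b-A\bar x_t\|=O(\sqrt{\gamma_t}),
\]
with constants that depend only on $K,\rho,G,R$. For $\gamma_t=16K^2/(t+32K^3)$, all three errors are $O(t^{-1/2})$.
\end{theorem}

Any $\rho>0$ is allowed. With $\rho=R/G$ and $K$ fixed, the two gaps are $O(GR/\sqrt t)$ and the violation is $O(G/\sqrt t)$. The usual heuristics can be kept: it suffices to run the line search for $\alpha_t$ over $[\gamma_t,K\gamma_t]$ and to clip \eqref{eq:polyak} to the interval for $s_t$. The schedule $\gamma_t=16K^2/(t+32K^3)$ also satisfies $\sum_{i<t}s_i=O(\tau_t)$ with $\tau_t=\rho/\sqrt{\gamma_t}$. By Theorem~\ref{thm:conv}, it therefore gives primal and dual convergence under Assumption~\ref{ass:basic} alone.

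We next consider a constant weight. Let $\Pi^*$ be the set of dual optimal solutions. For every linear program there is $\mu\in(0,G]$ such that
\begin{equation}\label{eq:sharp}
z^*-\theta(\pi)\ge\mu\dist(\pi,\Pi^*)\qquad\text{for all }\pi\in\R^m;
\end{equation}
see Lemma~\ref{lem:LP}.

\begin{theorem}\label{thm:lin}
Suppose that $\Pi^*\ne\emptyset$ and that \eqref{eq:sharp} holds with $\mu\in(0,G]$. Let $\alpha_t=\alpha\le\mu^2/(5G^2)$ and $s_t=s_0(1-\alpha/10)^t$, where $s_0>0$ and $s_0\ge(z^*-\bar z_0)/\mu^2$. Then, for every $t\ge0$,
\[
z^*-\bar z_t\le\frac{2\mu^2s_0}{\alpha}\Bigl(1-\frac{\alpha}{10}\Bigr)^t,\qquad
\|b-A\bar x_t\|^2\le 2G^2\Bigl(1-\frac{\alpha}{10}\Bigr)^t+10\alpha G^2 .
\]
\end{theorem}

With the largest admissible weight, a dual gap of $\epsilon$ is reached in $O((G/\mu)^2\log(1/\epsilon))$ iterations. The guarantee on the violation stays at the level $G\sqrt\alpha$.

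\section{Algorithm and convergence results for inequality constraints}\label{sec:ineq}
Suppose now that the rows in a set $I$ are inequalities $(Ax)_i\ge b_i$, and let $z^*$ denote the optimal value of this problem. The cone of admissible multipliers becomes $P=\{\pi:\pi_i\ge0\text{ for }i\in I\}$. The \emph{projected Volume Algorithm} is Algorithm~\ref{alg:VA} with $\bar\pi_0\in P$ and the trial point
\[
\pi_t:=\proj_P(\bar\pi_t+s_tv_t).
\]
The constraint violation of $\bar x_t$ is $r_t:=\|\proj_P(v_t)\|$.

\begin{theorem}\label{thm:ineq}
Suppose that Assumption~\ref{ass:R} and Condition~\ref{cond:window} hold, with $s_t=\rho\sqrt{\gamma_t}$. Then the projected Volume Algorithm satisfies the bounds of Theorem~\ref{thm:rate}, with $r_t$ in place of $\|b-A\bar x_t\|$.
\end{theorem}

The weights may still be adaptive, but the step sizes are now prescribed.

\section{Negative results}\label{sec:neg}
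For an integer $k\ge1$, let $n=2k$ and consider the linear program
\begin{equation}\label{eq:bad}
\min\Bigl\{-\one^\top x:\ x=\tfrac1{2n}\one,\ \|x\|_1\le1\Bigr\}.
\end{equation}
Here $X$ is the $\ell_1$ ball and the equalities are dualized. We start from $\bar\pi_0=0$ and assume that the oracle returns vertices of $X$.

\begin{theorem}\label{thm:neg}
Suppose that, as long as no ascent step has occurred, the weights obey one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\alpha_t\ge\alpha$ for a constant $\alpha\in(0,1]$, and $k=\lceil3/\alpha\rceil$;
\item $\alpha_t\le\hat\alpha_t$ for a summable sequence, and $k$ is such that $\sum_{t\ge k-1}\hat\alpha_t\le1/8$.
\end{enumerate}
Then, for any step sizes, every iteration of Algorithm~\ref{alg:VA} on \eqref{eq:bad} is a null step, and
\[
z^*-\bar z_t=\frac12,\qquad \|b-A\bar x_t\|\ge\frac1{8\sqrt k}\qquad\text{for all }t.
\]
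In case (i), Assumptions~\ref{ass:basic} and \ref{ass:R} and inequality \eqref{eq:sharp} hold with constants for which $\alpha\le64\mu^2/G^2$ and $z^*-\bar z_t\ge GR\sqrt\alpha/16$.
\end{theorem}

Case (i) covers constant weights and line searches over a fixed interval of positive weights. For instance, the weight $0.1$ fails on a problem with $60$ variables, even with an exact line search for $s_t$. Case (ii) covers every rule that halves a cap on the weights whenever a fixed number of iterations pass without progress.

The last claim shows that the threshold on $\alpha$ in Theorem~\ref{thm:lin} is tight up to an absolute constant. It also shows that the error of order $GR\sqrt\gamma$, which Theorem~\ref{thm:rate} gives when $\gamma_t$ stops decreasing at a floor $\gamma$, cannot be improved.

\begin{corollary}\label{cor:iff}
For a nonincreasing sequence of weights in $(0,1/2]$, the following are equivalent.
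\begin{enumerate}[label=(\alph*)]
\item $\alpha_t\to0$ and $\sum_t\alpha_t=\infty$.
\item With $s_t=\alpha_t$, on every linear program \eqref{eq:P}, $\bar z_t\to z^*$ and all cluster points of $\{\bar x_t\}$ are optimal.
\item For every linear program \eqref{eq:P}, starting point and vertex oracle, some choice of step sizes gives $\bar z_t\to z^*$.
\end{enumerate}
\end{corollary}

\appendix

\section{Preparatory Lemmas}\label{app:prep}
The lemmas in this appendix apply to both versions of the algorithm. For equality constraints, $P=\R^m$ and $r_t=\|v_t\|$. We write
\[
g_t:=b-Ax_t,\quad u_t:=\pi_t-\bar\pi_t,\quad \eps_t:=L(\bar x_t,\bar\pi_t)-\bar z_t,\quad \delta_t:=z^*-\bar z_t,\quad \Delta_t:=\bar z_{t+1}-\bar z_t .
\]
Since $\bar x_t\in X$, we have $\eps_t\ge0$, and $\eps_0=0$ by the choice of $\bar x_0$. Weak duality gives $\delta_t\ge0$. Moreover,
\[
\Delta_t=\delta_t-\delta_{t+1}\ge0,\qquad v_{t+1}=(1-\alpha_t)v_t+\alpha_tg_t .
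\]

\begin{lemma}\label{lem:basic}
Every iteration satisfies $u_t^\top g_t\le\Delta_t$. In particular, $u_t^\top g_t\le0$ at a null step. Furthermore,
\[
\eps_{t+1}\le
\begin{cases}
(1-\alpha_t)(\eps_t+u_t^\top v_t)&\text{at an ascent step},\\
(1-\alpha_t)\eps_t-\alpha_tu_t^\top g_t&\text{at a null step}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Since $x_t$ minimizes $L(\cdot,\pi_t)$,
\begin{equation}\label{eq:cut}
\bar z_t\le L(x_t,\bar\pi_t)=\theta(\pi_t)-u_t^\top g_t .
\end{equation}
Hence $u_t^\top g_t\le\theta(\pi_t)-\bar z_t\le\Delta_t$. At an ascent step, convexity of $L(\cdot,\pi_t)$ gives
\[
\eps_{t+1}\le(1-\alpha_t)\bigl(L(\bar x_t,\pi_t)-\theta(\pi_t)\bigr)=(1-\alpha_t)(\eps_t+u_t^\top v_t-\Delta_t).
\]
At a null step, convexity of $L(\cdot,\bar\pi_t)$ gives $\eps_{t+1}\le(1-\alpha_t)\eps_t+\alpha_t(L(x_t,\bar\pi_t)-\bar z_t)$. The last bracket is at most $-u_t^\top g_t$, by \eqref{eq:cut} and $\theta(\pi_t)\le\bar z_t$.
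\end{proof}

\begin{lemma}\label{lem:cert}
Under Assumption~\ref{ass:R}, write $\bar\pi_t=p+d$ as in part (b). Then
\[
c(\bar x_t)-z^*\le\eps_t-p^\top v_t,\qquad \delta_t\le\eps_t+(\pi^*-p)^\top v_t,\qquad z^*-c(\bar x_t)\le Rr_t .
\]
\end{lemma}

\begin{proof}
Since $d^\top v_t\ge0$, we have $c(\bar x_t)-\bar z_t=\eps_t-\bar\pi_t^\top v_t\le\eps_t-p^\top v_t$. The first bound follows from $\bar z_t\le z^*$. Next,
\[
z^*=\theta(\pi^*)\le c(\bar x_t)+\pi^{*\top}v_t .
\]
Adding the two inequalities gives the second bound. The third follows from $\pi^{*\top}v_t\le\pi^{*\top}\proj_P(v_t)$, which holds because $\pi^*\in P$.
\end{proof}

The next lemma turns a recursion for a potential into explicit rates. Under Condition~\ref{cond:window}, set
\[
B:=R^2/\rho+36K\rho G^2,
\]
and note that
\begin{equation}\label{eq:gamma}
\alpha_t\le\frac12,\qquad 1\le\frac{\gamma_t}{\gamma_{t+1}}\le1+\frac{\gamma_t}{16K^2}\le1+\frac{\alpha_t}4 .
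\end{equation}

\begin{lemma}\label{lem:rec}
Let Assumption~\ref{ass:R} and Condition~\ref{cond:window} hold. Suppose that numbers $\Psi_t\ge0$ satisfy, for all $t$,
\begin{enumerate}[label=(\roman*)]
\item $\Psi_{t+1}\le(1-\alpha_t/4)\Psi_t+3K^2\Delta_t+9K\rho G^2\alpha_t\sqrt{\gamma_t}$;
\item $\max\{\delta_t,\ c(\bar x_t)-z^*\}\le\Psi_t+R^2\sqrt{\gamma_t}/\rho$;
\item $\rho r_t^2\le\sqrt{\gamma_t}\,\Psi_t$, and $\sqrt{\gamma_0}\,\Psi_0\le\rho G^2$.
\end{enumerate}
Then, for all $t$,
\begin{equation}\label{eq:explicit}
\delta_t\le3B\sqrt{\gamma_t},\qquad |c(\bar x_t)-z^*|\le9K^2B\sqrt{\gamma_t},\qquad r_t\le3K\sqrt{B\gamma_t/\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_t:=\Psi_t+3K^2\delta_t$. By (ii),
\begin{equation}\label{eq:PhiPsi}
\Phi_t\le4K^2\bigl(\Psi_t+R^2\sqrt{\gamma_t}/\rho\bigr).
\end{equation}
Using (i), the identity $\Delta_t=\delta_t-\delta_{t+1}$, and then \eqref{eq:PhiPsi}, we obtain
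\[
\Phi_{t+1}\le\Phi_t-\frac{\alpha_t}4\Psi_t+9K\rho G^2\alpha_t\sqrt{\gamma_t}
\le\Bigl(1-\frac{\alpha_t}{16K^2}\Bigr)\Phi_t+\frac B4\alpha_t\sqrt{\gamma_t}.
\]
We show by induction that $\Phi_t\le8K^2B\sqrt{\gamma_t}$. For $t=0$, (iii) and \eqref{eq:PhiPsi} give
\[
\Phi_0\le4K^2\sqrt{\gamma_0}\,(2K\rho G^2+R^2/\rho)\le4K^2B\sqrt{\gamma_0}.
\]
If the claim holds at $t$, then
\[
\Phi_{t+1}\le8K^2B\sqrt{\gamma_t}\Bigl(1-\frac{\alpha_t}{32K^2}\Bigr)\le8K^2B\sqrt{\gamma_t}\Bigl(1-\frac{\gamma_t}{32K^2}\Bigr)\le8K^2B\sqrt{\gamma_{t+1}} .
\]
The last step uses \eqref{eq:gamma} and $(1+y)^{-1/2}\ge1-y/2$ for $y\ge0$.

The bound on $\delta_t$ follows from $3K^2\delta_t\le\Phi_t$. The bounds on $r_t$ and on $c(\bar x_t)-z^*$ follow from $\Psi_t\le\Phi_t$ with (iii) and (ii). Finally, Lemma~\ref{lem:cert} and (iii) give
\[
z^*-c(\bar x_t)\le Rr_t\le\frac{\rho r_t^2}{\sqrt{\gamma_t}}+\frac{R^2\sqrt{\gamma_t}}{4\rho}\le\Psi_t+B\sqrt{\gamma_t}\le9K^2B\sqrt{\gamma_t}.\qedhere
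\]
\end{proof}

\section{Proofs of Section~\ref{sec:eq}}\label{app:eq}
In this appendix $u_t=s_tv_t$, and the potential is the augmented Lagrangian gap
\[
\Psi_t:=\eps_t+\tau_t\|v_t\|^2 .
\]
All three theorems rest on the following inequality.

\begin{lemma}\label{lem:key}
Under Condition~\ref{cond:ratio}, every iteration satisfies
\begin{equation}\label{eq:key}
\eps_{t+1}+\tau_t\|v_{t+1}\|^2\le(1-\alpha_t)\Psi_t+2\kappa\Delta_t+\alpha_t^2\tau_tG^2 .
\end{equation}
If also $\tau_{t+1}\le(1+\alpha_t/2)\tau_t$, then
\begin{equation}\label{eq:key2}
\Psi_{t+1}\le(1-\alpha_t/2)\Psi_t+3\kappa\Delta_t+2\alpha_t^2\tau_tG^2 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $t$ and mark the next iterate by $+$. Expanding the square,
\begin{equation}\label{eq:square}
\tau\|v^+\|^2\le(1-\alpha)^2\tau\|v\|^2+2\alpha(1-\alpha)\tau\,v^\top g+\alpha^2\tau G^2 .
\end{equation}

At an ascent step, Lemma~\ref{lem:basic} and $s\le\alpha\tau$ give $\eps^+\le(1-\alpha)(\eps+\alpha\tau\|v\|^2)$. When this is added to \eqref{eq:square}, the total coefficient of $\tau\|v\|^2$ is
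\[
(1-\alpha)\alpha+(1-\alpha)^2=1-\alpha .
\]
Since $v^\top g\le\Delta/s$, the cross term is at most $2\alpha\tau\Delta/s\le2\kappa\Delta$. This proves \eqref{eq:key}.

At a null step, Lemma~\ref{lem:basic} gives $\eps^+\le(1-\alpha)\eps-\alpha s\,v^\top g$ and $v^\top g\le0$. After adding \eqref{eq:square}, the coefficient of $v^\top g$ is $\alpha\bigl(2(1-\alpha)\tau-s\bigr)$. It is nonnegative, because $\alpha\le1/2$ and $s\le\alpha\tau$. This term can therefore be dropped, and \eqref{eq:key} holds again.

For \eqref{eq:key2}, multiply \eqref{eq:key} by $1+\alpha/2\le5/4$ and use $(1+\alpha/2)(1-\alpha)\le1-\alpha/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
We first show that $\Psi_t\to0$. By Condition~\ref{cond:ratio}, the last term of \eqref{eq:key2} is at most $(\alpha_t/2)\cdot4\kappa G^2s_t$. Unrolling \eqref{eq:key2} from a large index $j$ gives, for $t>j$,
\[
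\Psi_t\le\Psi_j\prod_{i=j}^{t-1}(1-\alpha_i/2)+3\kappa\sum_{i\ge j}\Delta_i+4\kappa G^2\sup_{i\ge j}s_i .
\]
The product vanishes as $t\to\infty$. The other two terms vanish as $j\to\infty$, because $\sum_i\Delta_i\le\delta_0$ and $s_i\to0$. Thus $\Psi_t\to0$. Since $\tau_t$ is bounded away from zero, $\eps_t\to0$ and $v_t\to0$. All cluster points of $\{\bar x_t\}$ are therefore feasible, and compactness gives $\liminf_tc(\bar x_t)\ge z^*$.

Let $z_\infty:=\lim_t\bar z_t\le z^*$ and $q_t:=-\bar\pi_t^\top v_t$. The identity
\begin{equation}\label{eq:q}
c(\bar x_t)=\bar z_t+\eps_t+q_t
\end{equation}
yields $\liminf_tq_t\ge z^*-z_\infty\ge0$. The center is unchanged at a null step, and at an ascent step
\begin{equation}\label{eq:norm}
\|\bar\pi_{t+1}\|^2-\|\bar\pi_t\|^2=s_t\bigl(s_t\|v_t\|^2-2q_t\bigr).
\end{equation}
Suppose that $\liminf_tq_t>0$. Then \eqref{eq:norm} is negative for large $t$, so $\{\bar\pi_t\}$ is bounded. As $v_t\to0$, this forces $q_t\to0$, a contradiction. Hence $\liminf_tq_t=0$. It follows that $z_\infty=z^*$ and, by \eqref{eq:q}, that $\liminf_tc(\bar x_t)=z^*$.

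It remains to bound the upper limit of $c(\bar x_t)$. Under Assumption~\ref{ass:R}, Lemma~\ref{lem:cert} gives
\[
c(\bar x_t)-z^*\le\eps_t+R\|v_t\|\to0 .
\]
Suppose instead that $\sum_{i<t}s_i=O(\tau_t)$. The sequence $q_t$ is bounded by \eqref{eq:q}, so summing \eqref{eq:norm} over the ascent steps gives $\|\bar\pi_t\|^2=O(\tau_t)$. Then
\[
q_t^2\le\|\bar\pi_t\|^2\|v_t\|^2=O(\Psi_t)\to0,
\]
and \eqref{eq:q} gives $c(\bar x_t)\to z^*$. In both cases every cluster point is feasible and has cost $z^*$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}
We prove the explicit bounds \eqref{eq:explicit} by checking the hypotheses of Lemma~\ref{lem:rec}. Take $\tau_t=\rho/\sqrt{\gamma_t}$. Condition~\ref{cond:window} gives $\tau_t/K^2\le s_t/\alpha_t\le\tau_t$, so Condition~\ref{cond:ratio} holds with $\kappa=K^2$. By \eqref{eq:gamma}, $\tau_{t+1}\le(1+\alpha_t/2)\tau_t$.

Since $\alpha_t\tau_t\le K\rho\sqrt{\gamma_t}$, inequality \eqref{eq:key2} implies (i). Lemma~\ref{lem:cert} gives
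\[
\max\{\delta_t,\ c(\bar x_t)-z^*\}\le\eps_t+2R\|v_t\|\le\Psi_t+R^2/\tau_t,
\]
which is (ii). Property (iii) follows from the definition of $\Psi_t$ and $\eps_0=0$. \qed

\subsection{Proof of Theorem~\ref{thm:lin}}
Let $\lambda:=1-\alpha/10$ and $\tau_t:=s_t/\alpha=\tau_0\lambda^t$, so that Condition~\ref{cond:ratio} holds with $\kappa=1$. Put $\Phi_t:=\Psi_t+2\delta_t$. Since $\tau_{t+1}\le\tau_t$, inequality \eqref{eq:key} gives
\begin{equation}\label{eq:linrec}
\Phi_{t+1}\le\Phi_t-\alpha\Psi_t+\alpha^2\tau_tG^2 .
\end{equation}
The hypotheses imply $\tau_0\ge5\delta_0G^2/\mu^4$. With $\mu\le G$, this gives $2\delta_0\le\tau_0G^2$, and hence
\begin{equation}\label{eq:init}
\Phi_0\le2\tau_0G^2,\qquad \delta_0\Phi_0/2\le\delta_0\tau_0G^2\le\mu^4\tau_0^2 .
\end{equation}
We prove by induction that
\begin{equation}\label{eq:ind}
\Phi_t\le\lambda^{2t}\Phi_0+10\alpha G^2\tau_t .
\end{equation}
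The case $t=0$ is clear. Assume \eqref{eq:ind} at $t$. We have $\delta_t\le\min\{\delta_0,\Phi_t/2\}$ and $5\alpha G^2\le\mu^2$. Bounding a minimum by a geometric mean and using \eqref{eq:init}, we get
\begin{equation}\label{eq:deltalin}
\delta_t\le\min\{\delta_0,\lambda^{2t}\Phi_0/2\}+\mu^2\tau_t\le\lambda^t\sqrt{\delta_0\Phi_0/2}+\mu^2\tau_t\le2\mu^2\tau_t .
\end{equation}
Let $\hat\pi$ be the point of $\Pi^*$ nearest to $\bar\pi_t$. Then $z^*\le L(\bar x_t,\hat\pi)=\bar z_t+\eps_t+v_t^\top(\hat\pi-\bar\pi_t)$. By \eqref{eq:sharp} and \eqref{eq:deltalin},
\[
\delta_t\le\eps_t+\frac{\|v_t\|\,\delta_t}{\mu}\le\Psi_t+\frac{\delta_t^2}{4\tau_t\mu^2}\le\Psi_t+\frac{\delta_t}2 .
\]
Thus $\delta_t\le2\Psi_t$ and $\Phi_t\le5\Psi_t$. Substituting into \eqref{eq:linrec} and using $1-\alpha/5\le\lambda^2$,
\[
\Phi_{t+1}\le\Bigl(1-\frac\alpha5\Bigr)\Phi_t+\alpha^2\tau_tG^2\le\lambda^{2t+2}\Phi_0+10\alpha G^2\tau_t\Bigl(1-\frac\alpha5+\frac\alpha{10}\Bigr).
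\]
This is \eqref{eq:ind} at $t+1$.

Inequality \eqref{eq:deltalin} therefore holds for all $t$, which is the first claim. The second follows from $\|v_t\|^2\le\Phi_t/\tau_t$ together with \eqref{eq:ind} and \eqref{eq:init}. \qed

\section{Proofs of Section~\ref{sec:ineq}}\label{app:ineq}
The squared residual is replaced by the function
\[
H_s(v,y):=\max_{\pi\in P}\Bigl\{v^\top(\pi-y)-\frac{\|\pi-y\|^2}{2s}\Bigr\},\qquad y\in P,\ s>0 .
\]
The maximizer is $\proj_P(y+sv)$. As the conjugate of a $(1/s)$-strongly convex function, $H_s(\cdot,y)$ has the $s$-Lipschitz gradient $\proj_P(y+sv)-y$. Clearly $H_s$ is nondecreasing in $s$.

\begin{lemma}\label{lem:H}
Let $y\in P$ and $v,v'\in\R^m$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\frac s2\|\proj_P(v)\|^2\le H_s(v,y)\le\frac s2\|v\|^2$.
\item $v^\top(\pi-y)\le H_s(v,y)/\eta+\eta\|\pi-y\|^2/(2s)$ for all $\pi\in P$ and $\eta\in(0,1]$.
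\item If $y'=\proj_P(y+sv)$, then $H_s(v',y')\le H_s(v',y)+\frac s2\|v'-v\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H_s$ is a sum over coordinates. A coordinate $i\notin I$ contributes $sv_i^2/2$. A coordinate $i\in I$ contributes
\[
h(v_i,y_i)=\max_{w\ge-y_i}\{v_iw-w^2/(2s)\}.
\]
This quantity is nondecreasing in $y_i$, lies in $[0,sv_i^2/2]$, and equals $sv_i^2/2$ when $v_i\ge0$. This proves (a). For (b), evaluate the maximand at the point $y+\eta(\pi-y)\in P$.

For (c), only coordinates $i\in I$ matter. If $v_i\le0$, then $y_i'\le y_i$ and $h$ does not increase. If $v_i'\ge0$, then $h(v_i',\cdot)$ is constant. If $v_i>0>v_i'$, then
\[
h(v_i',y_i')\le s(v_i')^2/2\le s(v_i'-v_i)^2/2,
\]
while $h(v_i',y_i)\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}
We check the hypotheses of Lemma~\ref{lem:rec} for
\[
\Psi_t:=\eps_t+\frac2{\gamma_t}H_{s_t}(v_t,\bar\pi_t).
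\]
This yields the same bounds \eqref{eq:explicit}. Drop the index $t$, and write $H=H_s(v,\bar\pi)$ and $H^+=H_s(v^+,\bar\pi^+)$, both with the current step $s$.

\emph{Property (i).} We have $\|v^+-v\|=\alpha\|g-v\|\le2\alpha G$, and the gradient of $H_s(\cdot,\bar\pi)$ at $v$ is $u$. Smoothness, followed by Lemma~\ref{lem:H}(c) if the center moves, gives
\[
H^+\le H+\alpha u^\top(g-v)+4s\alpha^2G^2 .
\]
Since $\alpha\le K\gamma$, it follows that
\begin{equation}\label{eq:Hstep}
\frac2\gamma H^+\le\frac2\gamma H+\frac{2\alpha}\gamma u^\top g-\frac{2\alpha}\gamma u^\top v+8K\alpha sG^2 .
\end{equation}
Note also that $u^\top v=H+\|u\|^2/(2s)\ge H\ge0$. We now add the bound on $\eps^+$ from Lemma~\ref{lem:basic} to \eqref{eq:Hstep}.

At an ascent step, $\eps^+\le(1-\alpha)\eps+u^\top v$. The total coefficient of $u^\top v$ is $1-2\alpha/\gamma\le-\alpha/\gamma$, and the term in $u^\top g$ is at most $2K\Delta$.

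At a null step, the coefficient of $u^\top v$ is $-2\alpha/\gamma\le-\alpha/\gamma$. The term $u^\top g\le0$ has the nonnegative coefficient $2\alpha/\gamma-\alpha$, so it can be dropped.

In both cases, $u^\top v\ge H$ gives
\[
\eps^++\frac2\gamma H^+\le(1-\alpha)\eps+\Bigl(1-\frac\alpha2\Bigr)\frac2\gamma H+2K\Delta+8K\alpha sG^2\le\Bigl(1-\frac\alpha2\Bigr)\Psi+2K\Delta+8K\alpha sG^2 .
\]
Because $s_{t+1}\le s_t$, the potential $\Psi_{t+1}$ is at most $\gamma_t/\gamma_{t+1}$ times the left-hand side. By \eqref{eq:gamma}, this factor is at most $1+\alpha/4\le9/8$. With $s=\rho\sqrt\gamma$, property (i) follows.

\emph{Property (ii).} Write $\bar\pi=p+d$ as in Assumption~\ref{ass:R}. The points $d$ and $\pi^*+d$ lie in $P$. Their differences from $\bar\pi$ are $-p$ and $\pi^*-p$, which have norm at most $2R$. Lemma~\ref{lem:H}(b) with $\eta=\gamma/2$ gives
\[
\max\{-p^\top v,\ (\pi^*-p)^\top v\}\le\frac2\gamma H+\frac{\gamma R^2}s=\frac2\gamma H+\frac{R^2\sqrt\gamma}\rho .
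\]
Lemma~\ref{lem:cert} now yields (ii).

\emph{Property (iii).} This follows from Lemma~\ref{lem:H}(a), the identity $s_t/\gamma_t=\rho/\sqrt{\gamma_t}$, and $\eps_0=0$. \qed

\section{Proofs of Section~\ref{sec:neg}}\label{app:neg}
\subsection{Proof of Theorem~\ref{thm:neg}}
Let $\beta:=1/(2n)=1/(4k)$. For problem \eqref{eq:bad} we have $z^*=-1/2$ and
\[
\theta(\pi)=\beta\one^\top\pi-\|\pi+\one\|_\infty,\qquad \bar z_0=\theta(0)=-1 .
\]
We argue by induction. Suppose that iterations $0,\dots,t-1$ were null steps, so that $\bar\pi_t=0$.

The point $\bar x_t$ is a convex combination of the vertices $\bar x_0,x_0,\dots,x_{t-1}$. We claim that at most $k$ of them carry total weight at least $7/8$. This is trivial if $t<k$. Otherwise, in case (i), the last $k$ vertices carry weight at least $1-(1-\alpha)^k\ge1-e^{-3}>7/8$. In case (ii), the first $k$ vertices carry weight
\[
\prod_{i=k-1}^{t-1}(1-\alpha_i)\ge1-\sum_{i\ge k-1}\hat\alpha_i\ge\frac78 .
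\]
Each vertex has one nonzero coordinate and $n=2k$. Hence there is a set $J$ of $k$ coordinates with
\begin{equation}\label{eq:J}
\sum_{j\in J}|\bar x_{t,j}|\le\frac18 .
\end{equation}

Let $S:=\one^\top\bar x_t$, and let $i$ index a smallest coordinate of $\bar x_t$. If $S\ge1/2$, then \eqref{eq:J} gives $\bar x_{t,i}\le\beta\le\beta(S+1/2)$. If $S<1/2$, then $\bar x_{t,i}\le S/n=2\beta S\le\beta(S+1/2)$. Now evaluate the Lagrangian at the $i$th unit vector $\mathbf e_i\in X$. Since $v_t=\beta\one-\bar x_t$, for every $s_t>0$ we get
\[
\theta(\pi_t)\le-1+s_tv_t^\top(\beta\one-\mathbf e_i)=-1+s_t\bigl(\bar x_{t,i}-\beta(S+1/2)\bigr)\le-1 .
\]
So iteration $t$ is also a null step, and $z^*-\bar z_t=1/2$ for all $t$. By \eqref{eq:J}, $\sum_{j\in J}|v_{t,j}|\ge k\beta-1/8=1/8$. This gives $\|v_t\|\ge1/(8\sqrt k)$.

It remains to compute the constants. On $X$ we have $\|b-x\|^2\le1+2\beta+n\beta^2\le2$, so we may take $G=\sqrt2$. With $y=\pi+\one$,
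\[
z^*-\theta(\pi)=\|y\|_\infty-\beta\one^\top y\ge\frac{\|y\|_\infty}2\ge\frac{\|y\|}{2\sqrt n}.
\]
Hence $\Pi^*=\{-\one\}$ and \eqref{eq:sharp} holds with $\mu=1/(2\sqrt n)$. Also, $\theta(\pi)\ge-1$ implies $\|y\|_\infty\le1$, so Assumption~\ref{ass:R} holds with $R=2\sqrt n$ and $d=0$. In case (i) we have $k\le4/\alpha$. Therefore $\mu^2/G^2=1/(16k)\ge\alpha/64$ and $GR=4\sqrt k\le8/\sqrt\alpha$. \qed

\subsection{Proof of Corollary~\ref{cor:iff}}
Statement (a) implies (b) by Theorem~\ref{thm:conv} with $\kappa=1$ and $\tau_t=1$, since Assumption~\ref{ass:R} holds by Lemma~\ref{lem:LP}. Clearly (b) implies (c). If (a) fails, the nonincreasing weights are either bounded away from zero or summable. Theorem~\ref{thm:neg} then shows that (c) fails. \qed

\section{Additional Discussions}\label{app:add}
\subsection{Verification of the assumptions}
\begin{lemma}\label{lem:LP}
Assumption~\ref{ass:R} holds if the set $Q:=\{\pi\in P:\theta(\pi)\ge\bar z_0\}$ is bounded, and it holds for every linear program. For a linear program \eqref{eq:P}, inequality \eqref{eq:sharp} holds with some $\mu\in(0,G]$.
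\end{lemma}

\begin{proof}
Since $X$ is compact, the minimax theorem gives $\sup_P\theta=z^*$. If $Q$ is bounded, the continuous function $\theta$ attains this supremum on $Q$, and we take $d=0$.

For a linear program, part (a) is linear programming duality. Let $w_1,\dots,w_N$ be the vertices of $X$. Then $Q=\{\pi\in P:L(w_j,\pi)\ge\bar z_0\text{ for all }j\}$ is a nonempty polyhedron. It is therefore the sum of a polytope and its recession cone $\{d\in P:d^\top(b-Aw_j)\ge0\text{ for all }j\}$. This gives part (b).

Finally, $\Pi^*$ is the solution set of the linear inequalities $L(w_j,\pi)\ge z^*$, whose largest violation at $\pi$ is $z^*-\theta(\pi)$. Hoffman's theorem \cite{Hof52} states that the distance to the solution set of a consistent system of linear inequalities is at most a constant times the largest violation. This gives \eqref{eq:sharp}, and $\mu$ may be decreased so that $\mu\le G$.
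\end{proof}

\subsection{Optimality of the rate}
The order $G/\sqrt t$ for the violation is optimal among methods that average the oracle's answers. Indeed, in \eqref{eq:bad} a convex combination of $k$ vertices vanishes on $k$ coordinates, so its violation is at least $1/(4\sqrt k)$.

For the dual gap we recall the classical resisting-oracle argument \cite{NY83}. Let $X$ be the $\ell_1$ ball in $\R^n$, and take $A$ to be the identity, $b=0$ and $c(x)=-\xi^\top x$ with $\xi\in\{\pm1\}^n$. Then $\theta(\pi)=-\|\pi+\xi\|_\infty$, $z^*=0$ and $G=1$, and $R=2\sqrt n$ for $\bar\pi_0=0$. At each query $\pi$, an adversary picks the coordinate with the largest $|\pi_i|$ among those where $\xi_i$ is still undecided, and gives $\xi_i$ the sign of $\pi_i$ (either sign if $\pi_i=0$). The norm $\|\pi+\xi\|_\infty$ is then at least $1$ and is attained at a decided coordinate, whatever the remaining signs. Thus any deterministic method that sees $c$ only through the oracle has, for some $\xi$, a gap of at least $GR/(2\sqrt n)$ at each of its first $n$ queries.

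\subsection{Cases not covered}
Our positive results use formula \eqref{eq:polyak} only after clipping. Theorem~\ref{thm:neg} shows that no step-size rule can compensate for weights that are summable or bounded away from zero. We do not determine when the unclipped formula converges with vanishing, nonsummable weights. We also leave open exact convergence with step sizes that do not tend to zero, and adaptive step sizes in the projected method. The numerical constants have not been optimized.

\end{document}
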